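\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Locating a Tree in a Nearly Stable Network\\ in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Gambette, Gunawan, Labarre, Vialette and Zhang proved that quadratic time
suffices to decide whether a binary nearly stable phylogenetic network displays
a given tree. We give a short, self-contained proof of their theorem. It applies
a single rule once at each vertex, never modifies the network or the tree, and
yields linear time. We also derive, by one counting argument, the known sharp
bound of $3(n-1)$ reticulations for both nearly stable and reticulation-visible
networks on $n$ taxa.
\end{abstract}

\section{Introduction}

When species hybridize or exchange genes, their history is described by a
phylogenetic network, although the history of a single gene is usually still a
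tree~\cite{Huson}. A proposed network should therefore account for the gene trees
that have been observed. The \emph{tree containment problem} (TCP) asks whether
a given network displays a given tree on the same $n$ taxa.

The TCP is NP-complete~\cite{Kanj}, but it has a polynomial-time algorithm for
binary tree-child networks~\cite{vanIersel}. Gambette et al.~\cite{GGLVZ15}
solved it in $O(n^2)$ time for the larger class of binary \emph{nearly stable}
networks. They first bound the number of reticulations, by $4(n-1)$ for
reticulation-visible networks and then by $12(n-1)$ for nearly stable ones. They
next show that a longest path ends in one of ten configurations, each of which
can be simplified. Both bounds were later lowered to the optimal
$3(n-1)$~\cite{BordewichSemple,GunawanZhang}. The running time was improved
in~\cite{Fakcharoenphol} and made linear in~\cite{GGLVZ18,Weller}.
Reticulation-visible networks have also been settled, first in
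polynomial~\cite{BordewichSemple,GDZ} and then in linear
time~\cite{Gunawan,Weller}.

The simplest earlier proof that we know of is Weller's~\cite{Weller}, which builds
on the decomposition of a network into tree components due to Gunawan, DasGupta
and Zhang~\cite{GDZ}. It converts a lowest component into a multi-labeled tree
and solves the TCP there by dynamic programming with lowest common ancestor
queries. It then shrinks both inputs and proves that the answer is unchanged.
The time is measured in the size of the network, so a bound in terms of $n$ also
requires one of the counting results above.

In this paper, we prove from the definitions that (i)~a binary network that is
nearly stable or reticulation-visible has at most $3(n-1)$ reticulations; and
(ii)~the TCP for binary nearly stable networks is solvable in $O(n)$ time. These
statements are known, and the contribution lies in their proofs. Our algorithm
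passes clusters of the tree upward through the network and keeps at most one of
them at each stable vertex. Two short inductions show that it is correct. There
is no list of configurations, decomposition, multi-labeled tree, common ancestor
query or reduction rule.

Several ingredients have earlier sources. The way clusters are combined is the
usual recurrence for finding a tree in a multi-labeled tree or in an unfolded
network (compare~\cite{HMSW,Weller}). The greedy choice of a largest subtree above
a leaf that certifies stability comes from the reductions
in~\cite{GDZ,Gunawan,Weller}. Our observation is that making this choice inside
the recurrence, at every stable vertex, already solves the whole problem.
Lemma~\ref{lem:heir} is an analogue, for single vertices, of the tree-child
structure of the components of a reticulation-visible network~\cite{GDZ,GYZ},
which was used to count reticulations in~\cite{ChangFuchs}. Case~2 in the proof of
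Theorem~\ref{thm:size} resembles the pairing of non-cross and cross branches
in~\cite{GGLVZ15}.

\section{Concepts and Notation}

A (binary phylogenetic) \emph{network} $N$ on a set $X$ of $n$ taxa is a finite
acyclic digraph without parallel edges. Its edges are called \emph{branches}. It
has a unique \emph{root} $r_N$, of indegree~0 and outdegree~2. Every other vertex
is a \emph{tree vertex} (indegree~1, outdegree~2), a \emph{reticulation}
(indegree~2, outdegree~1) or a \emph{leaf} (indegree~1, outdegree~0), and the set
of leaves is $X$. All paths are directed. We fix a linear order $<$ on the
vertices in which parents precede their children.

A leaf $\ell$ is a \emph{witness} of a vertex $v$ if every path from $r_N$ to
$\ell$ contains $v$. A vertex with a witness is \emph{stable}; in particular, the
root and the leaves are stable. The network is \emph{reticulation-visible} if it
has no unstable reticulation. It is \emph{nearly stable} if the parents of every
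unstable vertex are stable, that is, if no branch joins two unstable vertices.
Networks of both kinds clearly have the following property:
\begin{equation}
\text{the parents and the child of an unstable reticulation are stable.}
\tag{$*$}
\end{equation}

A \emph{phylogenetic tree} $T$ on $X$ is a network with no reticulation. A
\emph{cluster} is the set $C$ of leaves below a vertex of $T$, and $T_C$ denotes
the subtree rooted at that vertex. Any two clusters are nested or disjoint. Two
clusters $A$ and $B$ are \emph{siblings} if they belong to the two children of a
vertex. In that case $A\cap B=\emptyset$, the union $A\cup B$ is a cluster, and
every cluster that properly contains $A$ or $B$ contains $A\cup B$.

An \emph{embedding of a cluster $C$ at $v$} is a subtree $S$ of $N$, directed away
from its root $v$ and with leaf set $C$, that becomes $T_C$ when we contract the
branches leaving vertices of outdegree~1 in $S$. The network \emph{displays} $T$
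if there is an embedding of $X$ at $r_N$. This agrees with the definition by
spanning subtrees in~\cite{GGLVZ15}: to pass from one to the other, delete the
vertices that lead to no taxon, or attach every missing vertex by one incoming
branch.

\section{How Large Can the Network Be?}

A \emph{link} is a path with at least one branch whose two ends are stable and
whose inner vertices are unstable. Every branch entering a stable vertex is the
last branch of a link, since we can walk upward until we meet a stable vertex.

\begin{lemma}\label{lem:heir}
For every stable vertex $v$ that is not a leaf, there is a stable vertex
$h(v)\neq r_N$ such that all links ending at $h(v)$ start at $v$.
\end{lemma}
\begin{proof}
Let $\ell$ be a witness of $v$. Among the stable vertices other than $v$ that lie
on paths from $v$ to $\ell$ (the leaf $\ell$ is one), let $w$ be the first in the
order $<$. Take a link from some vertex $u$ to $w$, and extend it to a path from
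$r_N$ to $\ell$. This path contains $v$. Since $v$ is stable and $v<w$, it occurs
no later than $u$. Thus $u$ is a stable vertex on a path from $v$ to $\ell$, and
$u<w$. The choice of $w$ forces $u=v$, so we may set $h(v)=w$. \qed
\end{proof}

We fix such a map $h$ and call $h(v)$ the \emph{heir} of $v$. The map is
injective, because any link ending at $h(v)$ identifies $v$. A stable vertex is
\emph{free} if it is neither the root nor an heir. If there are $s$ stable
vertices, then $s-n$ of them are heirs, so \emph{exactly $n-1$ vertices are free}.

\begin{theorem}\label{thm:size}
A nearly stable or reticulation-visible network with $n$ leaves has at most
$3(n-1)$ reticulations and at most $11(n-1)$ branches.
\end{theorem}
\begin{proof}
At most $n-1$ reticulations are free, and at most $2(n-1)$ branches enter free
vertices. For the first bound, it is therefore enough to assign a different one
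of these branches to each reticulation $x$ that is not free.

\begin{enumerate}
\item \textbf{$x$ is unstable.} By $(*)$, links lead from both parents of $x$ to
its child $y$. Hence $y$ is free, and we assign $(x,y)$ to $x$.

\item \textbf{$x$ is an heir, say $x=h(v)$.} Let $q<p$ be the parents of $x$. Each
lies on a link from $v$ to $x$, so $v\leq q<p$ and $p$ is unstable. As $x$ is not
free, Case~1 shows that $p$ is a tree vertex. Follow the link from $v$ as far as
$p$, step to the child of $p$ other than $x$, and descend, if necessary, until a
stable vertex $y$ is reached. This gives a link $L$ from $v$ to $y$. Its last
branch is not $(p,x)$, and it is not $(q,x)$ because $q<p$. So $y\neq h(v)$, and
since $L$ starts at $v$, the vertex $y$ is free. We assign the last branch of $L$
to $x$.
\end{enumerate}

In Case~1, the tail of the assigned branch is the reticulation $x$ itself. In
Case~2, all inner vertices of $L$ are tree vertices: $p$ is one, and any other has
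an unstable neighbor, so $(*)$ applies. The tail is then a tree vertex, and
climbing from it to the first stable vertex recovers $v$, and thus $x$. Hence no
branch is assigned twice.

Finally, let $k$ be the number of reticulations and $t$ the number of vertices of
outdegree~2. Counting branches by their tails and by their heads gives
$2t+k=(t-1)+2k+n$. So $t=k+n-1$, and there are $3k+2(n-1)\leq 11(n-1)$
branches. \qed
\end{proof}

\section{A One-Pass Algorithm for the TCP}

Suppose that a witness $\lambda(v)$ has been chosen for every stable vertex $v$.
Any choice will do, and we explain below how to compute one. We give each vertex
$v$ a set $F(v)$ of clusters of $T$, treating children before their parents. For
a leaf $\ell$, we put $F(\ell)=\{\{\ell\}\}$. At every other vertex $v$, we apply
the following rule.
\begin{quote}
\textbf{Collect.} Take every cluster that belongs to $F(a)$ for a child $a$ of $v$.
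If $v$ has two children $a$ and $b$, also take $A\cup B$ whenever $A\in F(a)$ and
$B\in F(b)$ are siblings.

\smallskip
\textbf{Prune.} If $v$ is stable, keep only the largest collected cluster that
contains $\lambda(v)$, or nothing if there is none. If $v$ is unstable, keep
everything. The clusters kept form $F(v)$.
\end{quote}
The largest cluster is well defined because the clusters containing $\lambda(v)$
are nested. The idea is that disjoint clusters cannot travel through the same
stable vertex, since both would have to contain its witness.

\begin{theorem}\label{thm:correct}
Let $N$ be a nearly stable or reticulation-visible network on $X$, and let $T$ be
a phylogenetic tree on $X$. Then $N$ displays $T$ if and only if $X\in F(r_N)$.
\end{theorem}
\begin{proof}
Each direction is the case $v=r_N$ of a fact that we prove by induction from the
leaves upward. Both facts are trivial when $v$ is a leaf.

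\medskip\noindent
\textbf{Fact (1).} \emph{Let $S$ be an embedding of $X$ at $r_N$. For every vertex
$v$ of $S$, some member of $F(v)$ contains the set $C_v$ of leaves below $v$ in
$S$.}

\smallskip
We first show that a cluster containing $C_v$ is collected at $v$. If $v$ has a
single child $a$ in $S$, this holds by induction, as $C_v=C_a$. If $v$ has two
children $a$ and $b$ in $S$, then $C_a$ and $C_b$ are siblings with union $C_v$.
By induction, there are $A\in F(a)$ and $B\in F(b)$ with $A\supseteq C_a$ and
$B\supseteq C_b$. If one of these inclusions is proper, then $A$ or $B$ already
contains $C_v$. Otherwise $A$ and $B$ are siblings, and $A\cup B=C_v$ is collected.

If $v$ is stable, then the path in $S$ from $r_N$ to $\lambda(v)$ passes through
$v$, so $\lambda(v)\in C_v$. The cluster just found therefore contains
$\lambda(v)$, and pruning keeps it or a superset of it.

\medskip\noindent
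\textbf{Fact (2).} \emph{Every $C\in F(v)$ has an embedding at $v$ such that
$\lambda(u)\in C$ for every stable vertex $u$ of $N$ that the embedding uses.}

\smallskip
Pruning guarantees the condition for $u=v$. If $C\in F(a)$ for a child $a$ of $v$,
we add the branch $(v,a)$ to the embedding at $a$ given by induction. Otherwise
$C=A\cup B$ for siblings $A\in F(a)$ and $B\in F(b)$, where $a$ and $b$ are the two
children of $v$. Let $S_A$ and $S_B$ be the embeddings of $A$ at $a$ and of $B$ at
$b$ given by induction. It suffices to show that they share no vertex, for then
joining them by $(v,a)$ and $(v,b)$ gives the required embedding of $C$.

Suppose that they do share a vertex, and let $x$ be the first such vertex in the
order $<$. It has a parent in $S_A+(v,a)$ and a parent in $S_B+(v,b)$. These parents
differ, by the choice of $x$ and because $a\neq b$. So $x$ is a reticulation. It
is a leaf of neither embedding, so its only child also lies in both. By $(*)$,
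$x$ or its child is a stable vertex $u$. But then
$\lambda(u)\in A\cap B=\emptyset$, a contradiction. \qed
\end{proof}

It remains to find the witnesses and to bound the running time. As usual, the taxa
are numbered $1,\dots,n$, and operations on indices and pointers take constant
time.

\begin{theorem}\label{thm:main}
The TCP for binary nearly stable networks with $n$ leaves can be solved in $O(n)$
time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:size}, $N$ has $O(n)$ vertices and branches, so a topological
sort produces the order $<$ in $O(n)$ time. We visit the vertices in decreasing
order. By Theorem~\ref{thm:correct}, it is enough to spend constant time at each
vertex $v$ on the following two tasks.

\smallskip\noindent
\textbf{Testing stability and finding $\lambda(v)$.} A leaf is its own witness. For
any other $v$, search its at most six children and grandchildren for a stable
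vertex $w$ such that each parent of $w$ either is $v$ or has $v$ as its only
parent. If there is one, every path from $r_N$ to $w$ contains $v$, so $v$ is
stable and we put $\lambda(v)=\lambda(w)$. Conversely, if $v$ is stable, then
$w=h(v)$ passes the test. Indeed, a stable parent of $h(v)$ starts a link to $h(v)$
and so equals $v$. An unstable parent of $h(v)$ has only stable parents, and they
equal $v$ for the same reason.

\smallskip\noindent
\textbf{Computing $F(v)$.} A stable vertex keeps at most one cluster. An unstable
vertex has only stable children, so it keeps at most three: one from each child,
and their union. The rule thus handles a bounded number of clusters. We store a
cluster as a pointer to its vertex in $T$, which makes the sibling test and the
union of siblings immediate. One depth-first traversal of $T$, done in advance,
ranks the leaves so that every cluster is an interval, and records the ends of
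these intervals. Testing whether a cluster contains $\lambda(v)$ and comparing the
sizes of two clusters then take constant time. \qed
\end{proof}

\section{Conclusion}

We have decided tree containment for binary nearly stable networks in one pass,
storing at most three clusters per vertex. Theorem~\ref{thm:main} implies the
quadratic-time theorem of~\cite{GGLVZ15}, and Theorem~\ref{thm:size} implies the
size bounds of that paper.

The same rule also answers the question on reticulation-visible networks that was
left open there. One finds witnesses by deleting each vertex in turn and searching
from the root, and stores each $F(v)$ as a Boolean array indexed by the $2n-1$
clusters. Each vertex then costs $O(n)$ time, so Theorems~\ref{thm:size}
and~\ref{thm:correct} give an $O(n^2)$ algorithm. For that class the algorithms
of~\cite{Gunawan,Weller} are faster, and it would be interesting to match their
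linear running time with an equally simple rule.

\end{document}
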